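\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tb}{\overline T}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\SSS}{\mathcal S}

\begin{document}
\title{Two-Stage Group Testing Beyond the Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $N$ items is defective independently with probability $p$, and the defectives must be identified with certainty in two stages of pooled tests. M\'ezard and Toninelli proved that the least mean number of tests, $\Tb(N,p)$, is asymptotic to $Np|\log p|/(\log 2)^2$ when $p=N^{-\beta}$ and $\beta<1/2$. We prove that for all small $p$ and every $N$,
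\[
-CNp^{2+\gamma}|\log p|^3\le \Tb(N,p)-N\tau(p)\le C|\log p|^2,
\]
where $\tau(p)$ is the explicit cost per item of the best regular tree and $\gamma=0.0408\ldots$. This gives the second and third terms of the expansion of $\Tb$ for every $\beta\in[0,1)$. Neither error term can be removed. For $1/2<\beta<1$ the difference is asymptotic to $|\log p|^2/(2(\log 2)^2)$. For fixed $p$ and large $N$ it is negative, of size $Np^{2+\gamma}$ up to logarithmic factors. In particular designs of large girth are not optimal: designs built from Latin squares do strictly better.
\end{abstract}

\begin{IEEEkeywords}
Group testing, two-stage algorithms, correlation inequalities
\end{IEEEkeywords}

\section{Introduction}

Group testing recovers the defective members of a population from tests on pools, a test being positive exactly when its pool contains a defective. The method goes back to Dorfman's scheme for blood screening \cite{Dorfman}. Its theory and applications are surveyed in \cite{survey}. We assume throughout that tests make no errors.

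Versions of the problem differ in how the defectives are chosen, in the number of stages of parallel tests, and in whether the answer may be wrong. If a vanishing probability of error is tolerated, two stages reach the entropy bound in the sparse regime \cite{CGHL}. We study the version of Berger and Levenshtein \cite{BL}. Items are defective independently with probability $p$, there are two stages, the answer must be certain, and the cost is the mean number of tests. The second stage must then test separately every item that the first leaves undetermined \cite{Knill}, so an algorithm is a choice of pools for the first stage.

M\'ezard and Toninelli \cite{MT} found the leading term of the optimal cost. We determine the terms that follow it, down to the scale at which short cycles in the design begin to help. The next section states the results.

\section{Notation and results}

Let $x_1,\dots,x_N\in\{0,1\}$ be independent, with $\PP(x_i=1)=p$. Item $i$ is defective if $x_i=1$. Put $q=1-p$ and $\ell=\log(1/p)$, with natural logarithms. A first stage is a bipartite graph $G$ between the $N$ items and $M$ nonempty tests. We identify a test $a$ with its set of members and write $d_a$ for its size.

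An item is a \emph{sure zero} if it lies in a negative test. A test \emph{certifies} a defective member if all its other members are sure zeros. Let $\UU_0$ be the set of non-defective items that are not sure zeros, and $\UU_1$ the set of defective items that no test certifies. The cost of $G$ and the optimal cost are
\[
T(G,p):=M+\E|\UU_0|+\E|\UU_1|,\qquad \Tb(N,p):=\min_G T(G,p).
\]

Suppose that each item is in $L$ tests, each test has $K$ items, and the girth is at least $10$. Then the cost per item is
\begin{equation}\label{tree}
F(L,K):=\frac LK+qv^L+pu,
\end{equation}
where
\[
v:=1-q^{K-1},\qquad \chi:=q^{K-1}(1-v^{L-1})^{K-1},\qquad u:=(1-\chi)^L.
\]
Here $\chi$ is the probability that a given test certifies a given defective member. These formulas for a tree are those of \cite[(19)--(20)]{MTT}. Define
\[
\tau(p):=\inf\{F(L,K):\ L\ge1,\ K\ge2\text{ integers}\}
\]
and the constants
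\[
\eta:=\frac2{\log2},\qquad \chi_*:=\frac{e^{-\eta}}2=0.0279\ldots,\qquad \gamma:=-\log_2(1-\chi_*)=0.0408\ldots
\]
We always assume $p\le p_0$ for a small absolute constant $p_0$, which we do not compute. The letters $c,C$ denote positive absolute constants that may change from line to line. Constants implied by $O$ and $\asymp$ are absolute too. As in \cite{MT}, the case $\beta=0$ means that $p\to0$ after $N\to\infty$.

Our main result holds with no relation between $N$ and $p$.

\begin{theorem}\label{th:main}
For all $p\le p_0$ and all $N\ge1$,
\[
N\tau(p)-CNp^{2+\gamma}\ell^3\ \le\ \Tb(N,p)\ \le\ N\tau(p)+C\ell^2 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\delta(p)$ be the distance from $\log_2((\log2)^2/p)$ to the nearest integer. If $Np\ge\ell^4$, and so for every $\beta\in[0,1)$,
\[
\frac{\Tb(N,p)}{Np}=\frac{\ell+1+2\log\log2}{(\log2)^2}+\frac{(1-\log2)\,\delta(p)^2}{\ell}+O(\ell^{-2}).
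\]
\end{corollary}

For comparison, \cite{BL} gave the order of $\Tb$. For $\beta\in[0,1/2)$, \cite{MT} proved that $\Tb\sim Np\ell/(\log2)^2$ and placed the coefficient of $Np$ between $(1+2\log\log2)/(\log2)^2=0.5556\ldots$ and $2$. For $\beta\in[1/2,1)$ it placed the leading constant between $(\log2)^{-2}$ and $e$. The value $(\log 2)^{-2}$ in that range is what the later analysis of designs with near-constant column weight \cite{JAS} gives, and we claim no novelty for it.

For fixed $p$, Broder and Kumar \cite{BK} and Aldridge \cite{Ald} studied regular designs made of independent random partitions. Aldridge gave lower bounds and found that these designs come numerically close to them in the variant where all defectives are retested. Tan, Tan and Scarlett \cite{TTS} bounded from above the fraction of defectives that these designs leave uncertified.

Corollary \ref{cor} shows that the lower value in \cite{MT} is the true coefficient of $Np$, and that the next term oscillates. Theorem \ref{th:main} is much more precise than the corollary. For $\beta<1/(1+\gamma)$ it resolves the cost of the undetermined defectives, which has order $Np^{1+\gamma}$ and is discarded in the lower bound of \cite{MT}. For $0.49\le\beta<1$ it determines $\Tb$, a power of $N$, to within $O(\log^2N)$ tests.

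A second question is whether the error terms are real. The next two theorems show that both are.

\begin{theorem}\label{th:finite}
If $p\to0$, $Np^2\to0$ and $Np/\ell^6\to\infty$, and so for every $\beta\in(1/2,1)$,
\[
\Tb(N,p)=N\tau(p)+(1+o(1))\frac{\ell^2}{2(\log2)^2}.
\]
\end{theorem}

For fixed $p$, the limit $\overline\tau(p):=\lim_N\Tb(N,p)/N$ exists by subadditivity. It is natural to guess that it equals $\tau(p)$, or at least that graphs of large girth attain it. Both guesses are false.

\begin{theorem}\label{th:cycles}
For all $p\le p_0$,
\[
cp^{2+\gamma}\ell\ \le\ \tau(p)-\overline\tau(p)\ \le\ Cp^{2+\gamma}\ell^3 .
\]
Every graph of girth at least $8$ has cost per item at least $\tau(p)-Cp^3\ell^2$, which exceeds $\overline\tau(p)$.
\end{theorem}

We do not determine the power of $\ell$ in Theorem \ref{th:cycles}. Also, when $Np=O(\ell)$, Theorem \ref{th:main} does not identify the leading term of $\Tb$.

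Section \ref{lower} proves a lower bound for arbitrary graphs. Section \ref{upper} analyses random regular graphs and completes Theorems \ref{th:main} and \ref{th:finite} and Corollary \ref{cor}. Section \ref{cycles} proves Theorem \ref{th:cycles}.

\section{Lower bound on $\Tb(N,p)$}\label{lower}

We follow \cite{MT} in sharing the cost of each test among its members and in using the FKG inequality \cite{FKG}: under a product measure, increasing functions are positively correlated. The new step is a stability argument. An irregular test size or a cycle of length $4$ has a cost in $M+\E|\UU_0|$, and we show that it saves far less in $\E|\UU_1|$. In this section $o(1)$ tends to zero with $p$, uniformly in $N$ and $G$.

Put $\kappa=-\log q$ and $\Phi(\theta)=-\log(1-e^{-\theta})$. The \emph{strength} of a test of size $d$ is $\theta=-\log(1-q^{d-1})$. Thus $\kappa(d-1)=\Phi(\theta)$, and
\[
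\frac1d=g(\theta):=\frac{\kappa}{\kappa+\Phi(\theta)} .
\]
Define
\[
A(\theta_1,\dots,\theta_n):=\sum_r g(\theta_r)+q\,e^{-\sum_r\theta_r},\qquad
w_0:=\log\frac{(\log2)^2}p,\qquad h_0:=\frac{w_0+1}{(\log2)^2}.
\]
The product $\theta\Phi(\theta)$ has the unique maximum $(\log2)^2$ at $\theta=\log2$, where its second derivative is $-2(1-\log2)$. Hence $\psi(\theta):=1/\Phi(\theta)-\theta/(\log2)^2$ is nonnegative, and near $\log 2$
\begin{equation}\label{psi}
\psi(\theta)=\frac{1-\log2}{(\log2)^3}(\theta-\log2)^2+O(|\theta-\log2|^3).
\end{equation}
Fix a closed interval $\mathcal I$ centred at $\log2$ on which $\psi''>0$ and $1/2\le e^\theta-1\le2$. Then $g''\ge cp$ on $\mathcal I$.

Call a test, or its strength, \emph{ordinary} if $\theta\in\mathcal I$ and \emph{oversized} if $\Phi(\theta)\ge3$. Ordinary tests have size $\asymp1/p$. Oversized tests have $\theta\Phi(\theta)\le1/6$, and so $g(\theta)\ge5p\theta$ and $\psi(\theta)\ge3\theta$. For all other strengths $\psi\ge c$.

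\begin{lemma}\label{lem:calc}
(a) Suppose $A(\theta_1,\dots,\theta_n)\le p(h_0+1/\ell)$. Then $\sum_r\theta_r=w_0+o(1)$, each $\theta_r$ is ordinary or oversized, and the oversized ones sum to $O(1/\ell)$. The number $L$ of ordinary ones satisfies $|L\log2-w_0|\le C_0$ for an absolute constant $C_0\ge1$. We call an integer $L$ \emph{admissible} if it satisfies this inequality.

(b) For admissible $L$, regard $v,\chi,u,F$ as functions of $\theta$ through the real parameter $K=1/g(\theta)$. Let $\theta_L$ minimize $F$ on $\{|L\theta-w_0|\le1\}$. The minimum $F_L$ satisfies
\[
F_L/p=h_0+(1-\log2)(L-w_0/\log2)^2/\ell+O(\ell^{-2}).
\]
At every point of this interval where $F\le F_L+p\ell^{-2}$,
\begin{equation}\label{opt}
L\theta=w_0+O(1/\ell),\quad (K-1)v^{L-1}=\eta+O(1/\ell),\quad \chi=\chi_*+O(1/\ell),\quad u\asymp p^\gamma .
\end{equation}

(c) Let $\tau^*$ be the least $F_L$ over admissible $L$. Then $\tau^*\le\tau(p)\le\tau^*+Cp^3\ell^2$. The infimum $\tau(p)$ is attained, at a pair $(L,K)$ with $L$ admissible that satisfies \eqref{opt}.
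\end{lemma}

Write $\chi_L,u_L,\chi_L',u_L'$ for the values of $\chi,u$ and their derivatives at $\theta_L$.

Now fix a graph $G$, and let $\theta_a$ be the strength of test $a$. \emph{Sums and products over tests range over ordinary tests unless we say otherwise.} Let $L_j$ be the number of ordinary tests containing item $j$, and $\zeta_j$ the total strength of its oversized tests. Let $\SSS_{jl}$ be the set of ordinary tests containing both $j$ and $l$, and put $r_{jl}=|\SSS_{jl}|$ and $z_b=e^{\theta_b}-1$. We measure the cycles of length $4$ through $j$ by
\[
\omega_j:=p\sum_{l\ne j}\ \sum_{S\subseteq\SSS_{jl},\,|S|\ge2}\ \prod_{b\in S}z_b .
\]
The inner sum divided by $\prod_{b\in\SSS_{jl}}e^{\theta_b}$ is the probability of at least two successes in $r_{jl}$ independent trials, each of success probability at least $1/3$. The inner sum is also at least $\frac14\binom{r_{jl}}2$. Hence
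\begin{equation}\label{om}
p\sum_{l\ne j:\,r_{jl}\ge2}\ \prod_{b\in\SSS_{jl}}e^{\theta_b}\le9\omega_j,\qquad
p\sum_{l\ne j}r_{jl}(r_{jl}-1)\le8\omega_j .
\end{equation}

Put $\epsilon=\ell^{-4}$. An item $j$ is \emph{good} if all its tests are ordinary or oversized, $L_j$ is admissible, and
\[
\Delta_j:=\sum_{a\ni j}\xi_a^2+\zeta_j+\omega_j\le\epsilon,\qquad\text{where }\xi_a:=\theta_a-\theta_{L_j}.
\]
Otherwise it is \emph{bad}. Let $\GG$ and $\BB$ be the sets of good and bad items. By \eqref{opt} the numbers $\theta_L$ are at least $c/\ell$ apart, while $\sqrt\epsilon=\ell^{-2}$. So all good members of an ordinary test $a$ have the same $L_j$, and $\xi_a$ does not depend on which of them is used.

\begin{theorem}\label{th:lower}
For every graph $G$,
\[
T(G,p)\ge N\tau^*+(1-o(1))\frac p{(\log2)^2}\sum_{j\in\GG}\omega_j+cp\epsilon|\BB|-CNp^{2+\gamma}\ell^3 .
\]
If $G$ has girth at least $8$, the last term may be omitted.
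\end{theorem}

The proof rests on four more lemmas, which are proved in the subsections below. Let $t_j$ be $\PP(j\in\UU_0)$ plus the sum of $1/d_a$ over all tests containing $j$. Then $\sum_jt_j=M+\E|\UU_0|$.

\begin{lemma}\label{lem:fkg}
Let $w_j$ be the total strength of all tests containing $j$. Then $\PP(j\in\UU_0)\ge qe^{-w_j}(1+\omega_j')$, where $\omega_j'=(1-C\epsilon)\omega_j$ if $\omega_j\le\epsilon$, and $\omega_j'=\epsilon/30$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:zero}
If $j$ is good and $L=L_j$, then
\[
t_j\ge F_L-pu_L-\frac{pu_L'}L\sum_{a\ni j}\xi_a+cp(\Delta_j-\omega_j)+(1-o(1))\frac{p\,\omega_j}{(\log2)^2}.
\]
If $j$ is bad, then $t_j\ge\tau^*+cp\epsilon(1+L_j/\ell)$.
\end{lemma}

For a good item $j$ and an ordinary test $b\ni j$, let $B_{j,b}$ be the set of good items $l\ne j$ with $\SSS_{jl}=\{b\}$. For ordinary $a\ni j$, let $Y_{j,a}$ be the indicator that $B_{j,b}$ contains a defective for every ordinary $b\ni j$ other than $a$. It is an increasing function, and it does not depend on the members of $a$. Put
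\[
\Gamma_a:=\sum_{\{j,j'\}\subseteq a\cap\GG,\ j\ne j'}\Cov(Y_{j,a},Y_{j',a}),\qquad\Gamma:=\sum_a\Gamma_a .
\]

\begin{lemma}\label{lem:one}
\[
\E|\UU_1|\ge\sum_{j\in\GG}\Big(pu_{L_j}+\frac{pu_{L_j}'}{L_j}\sum_{a\ni j}\xi_a\Big)
-Cp^{1+\gamma}\ell^2\Big(\sum_{j\in\GG}\Delta_j+\sum_{j\in\BB}L_j\Big)-Cp^\gamma\Gamma .
\]
\end{lemma}

\begin{lemma}\label{lem:cov}
$\Gamma\le CNp^2\ell^3+Cp\ell\sum_{j\in\GG}\omega_j$. If the girth is at least $8$, then $\Gamma=0$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:lower}]
Sum Lemma \ref{lem:zero} over all items and add Lemma \ref{lem:one}. The terms in $u_L$ and $u_L'$ cancel. Bound $\Gamma$ by Lemma \ref{lem:cov} and use $F_L\ge\tau^*$. Since $p^\gamma$ is smaller than any power of $1/\ell$, the errors involving $\Delta_j$, $\omega_j$ and $L_j$ are absorbed by the corresponding positive terms of Lemma \ref{lem:zero}.
\end{IEEEproof}

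\subsection{Proof of Lemma \ref{lem:calc}}

Suppose $A\le10p\ell$. Then every $\Phi(\theta_r)\ge c/\ell$, so $g(\theta_r)=(1+O(p\ell))p/\Phi(\theta_r)$. With $s=\sum_r\theta_r-w_0$ this gives
\begin{equation}\label{expand}
\frac Ap=h_0+\frac{s-1+e^{-s}}{(\log2)^2}+\sum_r\psi(\theta_r)+O(p\ell^2).
\end{equation}

(a) By \eqref{expand}, $s=O(\ell^{-1/2})$ and $\sum_r\psi(\theta_r)=O(1/\ell)$. So every strength is ordinary or oversized, and the oversized ones sum to $O(1/\ell)$. The ordinary ones number $L\asymp\ell$ and satisfy $\sum(\theta_r-\log2)^2=O(1/\ell)$. By Cauchy--Schwarz their sum is $L\log2+O(1)$.

(b) On the interval we have $\chi\ge c$, hence $u\le p^c$. Also
\[
L\psi((w_0+s)/L)=L\psi(w_0/L)+O(|s|/\ell).
\]
So \eqref{expand} gives
\[
\frac Fp=h_0+L\psi(w_0/L)+\frac{s-1+e^{-s}}{(\log2)^2}+O(|s|/\ell+p^c).
\]
This forces $s=O(1/\ell)$ wherever $F\le F_L+p\ell^{-2}$. With \eqref{psi} it gives the value of $F_L$. The rest of \eqref{opt} follows from $\theta=\log2+O(1/\ell)$ and
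\[
(K-1)v^{L-1}=\kappa^{-1}\Phi(\theta)e^{\theta-w_0-s}.
\]

(c) The minimizer $\theta_L$ is interior, and $F''=O(p\ell^2)$ on the interval. Rounding $K$ to an integer moves $\theta$ by $O(p)$, so $\tau\le\tau^*+Cp^3\ell^2$. This is less than $p(h_0+1/\ell)$, by (b) with $L$ the integer nearest to $w_0/\log2$. By (a), every pair with $F\le p(h_0+1/\ell)$ has $L$ admissible and lies in the interval of (b). There are finitely many such pairs, and the claims follow. \hfill\IEEEQED

\subsection{Proof of Lemmas \ref{lem:fkg} and \ref{lem:zero}}

\begin{IEEEproof}[Proof of Lemma \ref{lem:fkg}]
By FKG it suffices to show that the sets $b\setminus\{j\}$, for ordinary $b\ni j$, all contain defectives with probability at least $(1+\omega_j')\prod_bv_b$, where $v_b=e^{-\theta_b}$.

First let $\omega=\omega_j\le\epsilon$. Let $S$ be the set of items lying in at least two of these sets, and put $s_b=|b\cap S|$. By \eqref{om}, $p|S|\le p\sum_bs_b\le8\omega$. The part of $b\setminus\{j\}$ outside $S$ contains a defective with probability
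\[
v_b'=v_b\big(1-z_b(q^{-s_b}-1)\big)\le v_b .
\]
Keeping only the configurations with at most one defective in $S$, we bound the required probability below by
\[
q^{|S|}\prod_bv_b'\ \Big(1+p\sum_{l\in S}\prod_{b\in\SSS_{jl}}(1+z_b)\Big).
\]
Divide by $\prod_bv_b$ and take logarithms. Using \eqref{om}, the result is
\[
p\sum_{l\in S}\Big(\prod_{b\in\SSS_{jl}}(1+z_b)-1-\sum_{b\in\SSS_{jl}}z_b\Big)-O(\omega^2+p\omega)=\omega\,(1-O(\epsilon)).
\]

If $\omega>\epsilon$, replace one occurrence of an item of $S$ by a new independent item. This keeps every $v_b$. By FKG in the variable concerned, it does not increase the probability that all sets contain defectives. It changes one term of $\omega$, either removing a term of size at most $4p$ or multiplying a term by a factor at least $1/27$. Repeat until $\omega\le\epsilon$ for the first time. Then $\omega\ge\epsilon/27$, and the first case applies.
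\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:zero}]
Suppose that $j$ is good or that $t_j\le\tau^*+p\epsilon$. In the second case Lemma \ref{lem:calc}(a) applies, because $t_j$ is at least the value of $A$ at the strengths of the tests of $j$. In both cases these tests are ordinary or oversized, $L=L_j$ is admissible, $\zeta_j=o(1)$, and $e^{-w_j}=(1+o(1))p/(\log2)^2$.

Removing the oversized tests from $A$ lowers its first part by at least $5p\zeta_j$ and raises its second by at most $3p\zeta_j$. On $\mathcal I^L$ the Hessian of $A$ is at least $cp$ times the identity. On the diagonal $A=F-pu$, and $F'(\theta_L)=0$. So each partial derivative of $A$ at $(\theta_L,\dots,\theta_L)$ equals $-pu_L'/L$. With Lemma \ref{lem:fkg} and $\xi_a=\theta_a-\theta_L$ we get
\[
t_j\ge F_L-pu_L-\frac{pu_L'}L\sum_{a\ni j}\xi_a+cp\sum_{a\ni j}\xi_a^2+2p\zeta_j+(1-o(1))\frac{p\,\omega_j'}{(\log2)^2}.
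\]
This is the claim for good $j$.

If $j$ is bad, then $\Delta_j>\epsilon$, while the terms in $u_L$ and $u_L'$ are $O(p^{1+\gamma}\ell^2)$. So $t_j\ge\tau^*+cp\epsilon$, and this now holds for every bad item. Finally $t_j\ge cpL_j$ and $\tau^*\le Cp\ell$, which gives the factor $1+L_j/\ell$.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:one}}

We use a known inequality for associated variables (see \cite{BouK} for bounds of this kind). If $Y_1,\dots,Y_n$ are increasing indicators under a product measure, then
\begin{equation}\label{assoc}
\PP(Y_1=\dots=Y_n=0)\le\prod_m(1-\E Y_m)+\sum_{m<m'}\Cov(Y_m,Y_{m'}).
\end{equation}
To see this, let $Q=\prod_{m<n}(1-Y_m)$. The function $Q+\sum_{m<n}Y_m$ is increasing, so FKG gives $\Cov(Q,1-Y_n)\le\sum_{m<n}\Cov(Y_m,Y_n)$. Now use induction on $n$.

For an ordinary test $b$ put $\mu_b=p|b\cap\BB|$, so that $\sum_b\mu_b=p\sum_{j\in\BB}L_j$. Fix an ordinary test $a$ with a good member $i$, and put $L=L_i$. For $j\in a$ define
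\[
\pi_{j,a}:=e^{-(L-1)\theta_L-\sigma_{j,a}},\qquad
\sigma_{j,a}:=\begin{cases}\sum_{b\ni j,\,b\ne a}\xi_b&j\in\GG,\\0&j\in\BB.\end{cases}
\]
Then $\pi_{j,a}\le Cp$, and $\sigma_{j,a}^2\le L\Delta_j\le L\epsilon$ for good $j$. The set $B_{j,b}$ omits from $b\setminus\{j\}$ only bad items and items with $r_{jl}\ge2$. So for good $j$, \eqref{om} gives
\begin{equation}\label{meanY}
\pi_{j,a}-Cp\Big(\omega_j+\sum_{b\ni j}\mu_b\Big)\le\E Y_{j,a}\le\pi_{j,a}.
\end{equation}

Let $\chi_{a,i}$ be the probability that $a$ certifies $i$, given $x_i=1$. For this to happen, the other members of $a$ must be non-defective. Moreover, each good $j\in a\setminus\{i\}$ with $Y_{j,a}=1$ must lie in a negative oversized test. For an oversized $b\ni j$, FKG bounds the probability that $Y_{j,a}=1$ and $b\setminus a$ has no defective by $\pi_{j,a}q^{d_b-d_a}\le Cp\theta_b$. Hence \eqref{assoc} and \eqref{meanY} give
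\begin{equation}\label{chi1}
\chi_{a,i}\le q^{d_a-1}\prod_{j\in a\setminus\{i\}}(1-\pi_{j,a})+Ce_a,
\end{equation}
where
\[
e_a:=\Gamma_a+\mu_a+p\sum_{j\in a\cap\GG}\Big(\ell\Delta_j+\sum_{b\ni j}\mu_b\Big).
\]

Let a bar denote the average over $j\in a\setminus\{i\}$. The first term on the right of \eqref{chi1} equals
\[
\exp\Big(-\Phi(\theta_a)+\kappa^{-1}\Phi(\theta_a)\,\overline{\log(1-\pi_{j,a})}\Big).
\]
By Taylor's theorem in $\xi_a$ and the $\sigma_{j,a}$, it is
\[
\chi_L+y_{a,i}+O\big(\xi_a^2+\overline{\sigma_{j,a}^2}\big),\qquad y_{a,i}:=\alpha_L\xi_a+\alpha_L'\overline{\sigma_{j,a}},
\]
where $\alpha_L$ and $\alpha_L'$ are $O(1)$ and depend only on $L$ and $p$. Taking all strengths equal shows that
\begin{equation}\label{diag}
\alpha_L+(L-1)\alpha_L'=\chi_L' .
\end{equation}
We have $\overline{\sigma_{j,a}^2}\le Ce_a$. We also have $\xi_a^2\le Ce_a$, since either half the members of $a$ are good or $\mu_a\ge c$. Therefore
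\[
\chi_{a,i}\le\chi_L+y_{a,i}+Ce_a,\qquad y_{a,i}^2\le Ce_a,\qquad\sum_{a\ni i}|y_{a,i}|\le CL\sqrt{L\epsilon}=o(1).
\]

Given $x_i=1$, certification by a given test is a decreasing event. An oversized test $b$ certifies $i$ with probability at most $q^{d_b-1}\le\theta_b$. So FKG gives
\[
\PP(i\in\UU_1)\ge p(1-\zeta_i)\prod_{a\ni i}(1-\chi_{a,i}),
\]
and hence
\begin{equation}\label{onei}
\PP(i\in\UU_1)\ge pu_L\Big(1-\sum_{a\ni i}\frac{y_{a,i}}{1-\chi_L}-C\sum_{a\ni i}e_a-C\zeta_i\Big).
\end{equation}
Indeed, if $\sum_{a\ni i}e_a$ is below a small constant, use $\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, and then $e^z\ge1+z$. Otherwise the right side of \eqref{onei} is negative for large $C$.

Now sum \eqref{onei} over good $i$, treating each value of $L$ separately. For a fixed test $a$,
\[
\sum_{i\in a\cap\GG}\overline{\sigma_{j,a}}=\frac{|a\cap\GG|-1}{d_a-1}\sum_{j\in a\cap\GG}\sigma_{j,a}=\sum_{j\in a\cap\GG}\sigma_{j,a}+O(\mu_a/p).
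\]
For a fixed good $j$, $\sum_{a\ni j}\sigma_{j,a}=(L-1)\sum_{a\ni j}\xi_a$. Use \eqref{diag} and $u_L'=-Lu_L\chi_L'/(1-\chi_L)$. The terms in $y_{a,i}$ then sum to the linear term in the lemma, with error $O(p^\gamma\sum_a\mu_a)$.

The other errors are $O(p^\gamma\sum_ae_a+p^{1+\gamma}\sum_{i\in\GG}\zeta_i)$, because $d_a\le C/p$ and $u_L\le Cp^\gamma$. Finally,
\[
\sum_ae_a\le\Gamma+Cp\ell^2\sum_{j\in\GG}\Delta_j+C\ell\sum_b\mu_b .
\]
This proves the lemma. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:cov}}

For distinct ordinary tests put $n_{ab}=|a\cap b\cap\GG|$. If $l\in a\cap b$ is good, then $\omega_l\ge p(n_{ab}-1)/4$. Hence $pn_{ab}\le p+4\epsilon$.

Fix distinct good $j,j'\in a$. Put $Y=Y_{j,a}$. Let $Y'$ be $Y_{j',a}$ with the conditions on the tests of $\SSS_{jj'}$ dropped, so that $Y'\ge Y_{j',a}$. Put
\[
\pi=\pi_{j,a},\qquad\pi'=\pi_{j',a}\prod_{b\in\SSS_{jj'}\setminus\{a\}}e^{\theta_b}.
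\]
Let $W$ be the set of items that lie both in a set defining $Y$ and in a set defining $Y'$. Then $|W|\le\sum n_{bb'}$, summed over $b\ni j$ and $b'\ni j'$ with $a,b,b'$ distinct. In particular $p|W|\le L_j^2(p+4\epsilon)\le1$.

Condition on the state of $W$, and let $k$ be its number of defectives. Then $Y$ and $Y'$ are independent. Their conditional means are at most $3^k\pi$ and $3^k\pi'$, since each defective of $W$ lies in just one defining set of each. When $k=0$ the conditional means are at most the unconditional ones. Therefore
\[
\Cov(Y,Y')\le\pi\pi'\,\E[9^k;\,k\ge1]\le C\pi\pi'p|W|.
\]

If $r_{jj'}\ge2$, this gives
\[
\Cov(Y_{j,a},Y_{j',a})\le\E[YY']\le Cp^2\prod_{b\in\SSS_{jj'}}e^{\theta_b}.
\]
By \eqref{om}, all such pairs together contribute at most $Cp\ell\sum_{j\in\GG}\omega_j$ to $\Gamma$.

If $r_{jj'}=1$, then $Y'=Y_{j',a}$. These pairs contribute at most $Cp^3$ times
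\[
\sum_{a,b,b'\text{ distinct}}n_{ab}n_{ab'}n_{bb'}\le\sum_{a,b,b'\text{ distinct}}n_{ab}^2n_{bb'}\le\frac{C\ell}p\sum_{a\ne b}n_{ab}^2 .
\]
The first step is the inequality of arithmetic and geometric means, and the second uses $\sum_{b'}n_{bb'}\le C\ell d_b$. By \eqref{om},
\[
\sum_{a\ne b}n_{ab}^2=\sum_{j,l\in\GG}r_{jl}(r_{jl}-1)\le CN\ell^2+\frac8p\sum_{j\in\GG}\omega_j .
\]
This proves the bound on $\Gamma$.

If the girth is at least $8$, then $r_{jj'}=1$. Also $W$ is empty, since an item of $W$ would close a cycle of length $6$. So $\Gamma=0$. \hfill\IEEEQED

\section{Upper bounds on $\Tb(N,p)$ via random regular graphs}\label{upper}

Let $(L,K)$ attain $\tau(p)$, and let $v,\chi,u$ be as in \eqref{tree}. By Lemma \ref{lem:calc},
\[
L=\frac{\ell}{\log2}+O(1),\quad Kp=\log2+o(1),\quad v=\tfrac12+o(1),\quad v^L=(1+o(1))\frac p{(\log2)^2}.
\]
Put $\lambda=Np$ and suppose that $K$ divides $N$. A \emph{layer} is a uniformly random partition of the items into tests of size $K$. We use $n$ independent layers, which is the design of \cite{BK,Ald,TTS}. Expectations in this section include the choice of the layers. We do not assume that short cycles are rare.

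\begin{lemma}\label{lem:up0}
If $\lambda\ge C\ell$ and $n\le2L$, then $\E|\UU_0|\le Nqv^n\exp(C\ell^2/\lambda)$. If $n=L$, $p\to0$ and $\lambda/\ell^2\to\infty$, then
\[
\E|\UU_0|\le Nqv^L+(1+o(1))\frac{\ell^2}{2(\log2)^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:up1}
If $n=L$ and $\lambda\ge\ell^2$, then $\E|\UU_1|\le Npu+C(1+\ell^4/\lambda)$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor}]
The lower bound follows from Theorem \ref{th:lower} and Lemma \ref{lem:calc}(c).

For the upper bound, note that deleting an item from a graph cannot increase the cost. So $\Tb$ is nondecreasing in $N$. We may therefore increase $N$ until $K$ divides $N$ and $\lambda\ge C_1\ell$. For any constant $C_1$ this changes $N\tau(p)$ by $O(\ell^2)$.

If $\lambda\ge\ell^2$, take $n=L$. Lemmas \ref{lem:up0} and \ref{lem:up1} bound the mean cost by $N\tau(p)+O(\ell^2)$.

If $\lambda<\ell^2$, take $n=L+\lceil C_2\ell^2/\lambda\rceil$. Choose $C_2$ so that the bound of Lemma \ref{lem:up0} is at most $Nqv^L$, and then $C_1$ so that the lemma applies. The extra layers contain $O(\ell^2)$ tests, and $\E|\UU_1|\le\lambda<\ell^2$. This proves the theorem.

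The corollary follows from the theorem and Lemma \ref{lem:calc}(b),(c).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:finite}]
Making $N$ divisible by $K$ changes $N\tau(p)$ by $O(\ell)$. So the upper bound follows from Lemmas \ref{lem:up0} and \ref{lem:up1}.

For the lower bound, apply Theorem \ref{th:lower} to an optimal graph. Since $Np^2\to0$, both its last term and $N(\tau-\tau^*)$ are $o(1)$. Comparison with Theorem \ref{th:main} gives $|\BB|=O(\ell^6/p)=o(N)$. Hence
\[
Q:=\sum_{a\ne b}n_{ab}=\sum_{j\in\GG}L_j(L_j-1)=(1+o(1))\frac{N\ell^2}{(\log2)^2},\qquad M\le\Tb=(1+o(1))\frac{Np\ell}{(\log2)^2}.
\]
By Cauchy--Schwarz, and because $Np^2\to0$,
\[
\sum_{a\ne b}n_{ab}(n_{ab}-1)\ge\frac{Q^2}{M^2}-Q\ge(1-o(1))\frac{\ell^2}{p^2}.
\]
Every ordinary test $b$ of a good item has $z_b=1+o(1)$. Keeping only the terms with $|S|=2$ in $\omega_j$, we get
\[
\sum_{j\in\GG}\omega_j\ge(1-o(1))\frac p2\sum_{a\ne b}n_{ab}(n_{ab}-1)\ge(1-o(1))\frac{\ell^2}{2p}.
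\]
Insert this in Theorem \ref{th:lower}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:up0}]
Let $V(k)$ be the probability that a uniform $(K-1)$-subset of $N-1$ items meets a given $k$-subset. Then $\E|\UU_0|=Nq\,\E V^n$, where $V=V(k)$ with $k\sim\mathrm{Bin}(N-1,p)$. Moreover $\E V=v$, and
\[
0\le V(k+1)-V(k)=(1-V(k))\frac{K-1}{N-1-k}\le h:=\frac{K-1}{N-1}\le\frac C\lambda .
\]
Reveal the items one at a time. The martingale differences of $V$ are at most $h$ in absolute value and have conditional variance at most $ph^2$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
\begin{equation}\label{mgf}
\E e^{t(V-v)}\le e^{Npt^2h^2}\le e^{Ct^2/\lambda}\qquad(|t|h\le1).
\end{equation}
As $V^n\le v^ne^{n(V-v)/v}$, the first claim follows.

For the second claim, the increment $V(k+1)-V(k)$ is $(\frac12+o(1))K/N$ with probability tending to one, and it is always at most $h$. The Efron--Stein inequality gives
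\[
\Var V\le(1+o(1))Np\Big(\frac K{2N}\Big)^2=(1+o(1))\frac{(\log2)^2}{4\lambda}.
\]
By \eqref{mgf}, $\E e^{2\sqrt\lambda|V-v|}\le C$. With $t=L/v=o(\sqrt\lambda)$, Taylor's theorem now gives
\[
\E e^{t(V-v)}\le1+\frac{t^2}2\Var V+O\big((t^2/\lambda)^{3/2}\big)\le1+(1+o(1))\frac{\ell^2}{2\lambda}.
\]
Multiply by $Nqv^L=(1+o(1))\lambda/(\log2)^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:up1}]
Let $k$ be the number of defectives. In layer $r$, let $S_r$ be the number of tests with exactly one defective. Let $P_r$ be the set of non-defective items in positive tests of that layer, and put $Z_r=|P_r|$. Then $\UU_0=\bigcap_rP_r$. Write $R=|\UU_0|$.

Condition on the defective set and on all $S_r$ and $Z_r$. The $P_r$ are then independent uniform subsets of the non-defective items, of sizes $Z_r$. So $R$ has conditional mean
\[
\overline R=(N-k)^{1-L}\prod_rZ_r .
\]
Its conditional variance is at most $\overline R$, because the memberships of two items in $\UU_0$ are negatively correlated.

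Condition also on the $P_r$. The layers remain independent. In layer $r$, a given defective is the only one in its test with probability $S_r/k$, and its companions then form a uniform $(K-1)$-subset of $P_r$. So, whenever $Z_r-K>R$ for all $r$, the conditional mean of $|\UU_1|$ is at most
\begin{equation}\label{cond}
k\prod_{r=1}^L\Big(1-\frac{S_r}k\Big(1-\frac R{Z_r-K}\Big)^{K-1}\Big).
\end{equation}

Let $y$ be the vector with the $2L+1$ entries $k/\lambda$, $S_r/\lambda$ and $Z_r/N$. Their means are $1$, $q^{K-1}$ and $qv$. The variables $k$, $S_r$ and the number of negative tests in a layer are binomial with means $\asymp\lambda$. Also $Z_r$ equals $N-k$ minus $K$ times the last of these. So each entry of $y$ has fourth central moment $O(\lambda^{-2})$. For $\Xi:=\|y-\E y\|_1$ this gives
\[
\E\Xi^4\le C\ell^4/\lambda^2,\qquad\E\Xi^2\le C\ell^2/\lambda .
\]
Put $\rho=(R-\overline R)/\lambda$ and $\mathcal E=\{\Xi\le c_0,\ |\rho|\le c_0\}$, with $c_0$ a small constant. On $\{\Xi\le c_0\}$ we have $\overline R\asymp\lambda$. There, given $y$, the variable $\rho$ has mean zero and variance $O(1/\lambda)$. Since $|\UU_1|\le k\le\lambda(1+\Xi)$,
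\[
\E[|\UU_1|;\mathcal E^c]\le C\lambda\,\E\Xi^4+C\lambda\,\PP(\Xi\le c_0,|\rho|>c_0)\le C(\ell^4/\lambda+1).
\]

Write \eqref{cond} as $\lambda\Psi(y,\rho)$. On the convex set defined by $\mathcal E$, each of the $L$ factors lies in $[\frac12,1-c]$ and has bounded first and second partial derivatives. So the first and second partial derivatives of $\Psi$ are $O(\ell^2p^c)$. At $y=\E y$ we have $\overline R=Nqv^L$. Since $K/N=O(1/\lambda)$, it follows that
\[
\Psi(\E y,0)=u+O(\ell p^c/\lambda).
\]
The moment bounds above show that each of
\[
\|\E[y-\E y;\mathcal E]\|_1,\qquad|\E[\rho;\mathcal E]|,\qquad\E[(\Xi+|\rho|)^2;\mathcal E]
\]
is $O(\ell^2/\lambda)$. For the first two, pass to $\mathcal E^c$ and to $\{\Xi\le c_0,|\rho|>c_0\}$ respectively, using that the variables are centred. Taylor's theorem gives $\lambda\E[\Psi;\mathcal E]\le\lambda u+O(\ell^4p^c)$, which completes the proof.
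\end{IEEEproof}

\section{Graphs of large girth are not optimal}\label{cycles}

Cycles of length $6$ do not affect $\E|\UU_0|$, but they have two effects on $\E|\UU_1|$. They make the undetermined members of a test cluster, which helps the test to certify. They also correlate the different tests of a defective, which hurts. We give a design in which the first effect is the larger.

Keep $(L,K)$, $v$, $\chi$ and $u$ from Section \ref{upper}. A \emph{square} is a set of $K^2$ items identified with $\mathbb Z_K^2$, together with the $3K$ tests
\[
\{y_1=t\},\qquad\{y_2=t\},\qquad\{y_1+y_2=t\}\qquad(t\in\mathbb Z_K).
\]
We call these tests \emph{lines}. They are the rows, columns and symbols of the cyclic Latin square, and lines of different directions meet in exactly one item.

Let $K^2$ divide $N$ and put $m=\lfloor L/3\rfloor$. Take $m$ uniformly random partitions of the items into squares, with uniformly random identifications, and $L-3m$ layers, all independent. Let $N\to\infty$ with $p$ fixed. With probability tending to one, the squares and layer tests within a bounded distance of a given item are joined like a tree: their incidence graph with the items has no cycle. We work on this event.

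\begin{lemma}\label{lem:square}
Let $i$ be a defective item. The probability that none of the three lines through $i$ in a given square certifies $i$ is at most $(1-\chi)^3(1-cp)$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:cycles}]
Any two tests through an item meet only in that item, so it lies in $\UU_0$ with probability $qv^L$. The squares and layer tests through a defective item certify it independently, and each layer test does so with probability $\chi$. Hence
\[
\overline\tau(p)\le\frac LK+qv^L+pu(1-cp)^m\le\tau(p)-cp^{2+\gamma}\ell .
\]
The opposite bound is in Theorem \ref{th:main}. The statement on girth follows from Theorem \ref{th:lower} and Lemma \ref{lem:calc}(c).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:square}]
Choose $s\in\{1,2,3\}$ of the lines through $i$, and let $\chi^{(s)}$ be the probability that they all certify $i$. Condition on their other $s(K-1)$ members being non-defective. \emph{Mark} such a member if its $L-3$ tests outside the square are all positive. Marks are independent of each other and of the square, and each has probability $v^{L-3}$.

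The \emph{cross lines} of a marked item are its two lines in the square that avoid $i$. The chosen lines all certify $i$ exactly when every marked item has a negative cross line. Given the set $J$ of marked items, write the probability of this as $(1-v^2)^{|J|}\Lambda(J)$. Then
\begin{equation}\label{tilt}
\chi^{(s)}=\chi^s\,\E'\Lambda(J),
\end{equation}
where under $\E'$ items are marked independently with probability
\[
\nu=\frac{v^{L-3}(1-v^2)}{1-v^{L-1}}.
\]
By \eqref{opt}, $K\nu\to3\eta$ as $p\to0$. So $\E'C^{|J|}$ is bounded for every constant $C$.

Call $J$ \emph{generic} if its $2|J|$ cross lines are distinct and no unmarked item other than $i$ lies on three lines among the cross lines and the chosen lines. For generic $J$, the cross lines would be positive independently with probability $v$, but for two features.
\begin{itemize}
\item A cross line may meet a second chosen line, at an item conditioned to be non-defective. This lowers its probability of being positive by $p(1-v)+O(p^2)$. There are $n_1=(s-1)|J|$ such meetings.
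\item Cross lines of two different marked items may share an item. This gives their outcomes covariance $p(1-v)^2+O(p^2)$. Let $n_2$ be the number of shared items. A pair of marked items contributes $2$ to $n_2$ if they lie on the same chosen line, and $3$ otherwise.
\end{itemize}
Only $O(|J|^2)$ items are involved. Expanding in $p$ with $v$ held fixed gives, for generic $J$,
\[
\Lambda(J)=1+p\,(n_1\varrho+n_2\varrho^2)+O(C^{|J|}p^2),\qquad\varrho:=\frac{v(1-v)}{1-v^2}\to\frac13 .
\]

Given $|J|$, the set $J$ is non-generic with probability $O(|J|^3p)$. For such $J$ we need $\Lambda$ only up to $O(C^{|J|}p)$. To this accuracy it is $1$ if the cross lines are distinct. If exactly one pair of marked items shares a cross line, it is
\[
\frac{1-2v^2+v^3}{(1-v^2)^2}\to\frac{10}9 .
\]
Each item on one chosen line shares a cross line with exactly one item on each other chosen line. So the expected number of such marked pairs is $\binom s2(K-1)\nu^2$. Two or more such pairs occur with probability $O(|J|^4p^2)$ given $|J|$, and $\Lambda\le C^{|J|}$ always, so they contribute $O(p^2)$.

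As $p\to0$,
\[
\E'n_1\to6\eta\binom s2,\qquad\E'n_2\to9\eta^2s+27\eta^2\binom s2,\qquad\frac{(K-1)\nu^2}p\to\frac{9\eta^2}{\log2}.
\]
Thus \eqref{tilt} becomes
\[
\chi^{(s)}=\chi^s\Big(1+\Big(s\,b_1+\binom s2b_2+o(1)\Big)p\Big),
\]
with
\[
b_1=\eta^2>8.3,\qquad b_2=2\eta+3\eta^2+\frac{\eta^2}{\log2}<43 .
\]
By inclusion--exclusion, the probability that none of the three lines certifies $i$ is
\[
(1-\chi)^3-3\chi(1-\chi)\big((1-\chi)b_1-\chi b_2+o(1)\big)p .
\]
Since $\chi\to\chi_*<0.028$, we have $(1-\chi)b_1-\chi b_2>6$ for small $p$. This proves the lemma.
\end{IEEEproof}

\end{document}
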